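\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Hm}{\mathcal{H}^2}
\newcommand{\vH}{\vec H}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Ancient capillary mean curvature flows]{Classification of embedded ancient capillary mean curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the embedded ancient mean curvature flows of surfaces which meet the boundary of a generic mean convex domain in $\R^3$ at a fixed angle other than $\frac\pi2$. Nothing is assumed about their convexity, symmetry, area, curvature or backwards limits. The proof rests on a universal area bound, which holds in every mean convex domain and fails at the right angle.
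\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An interface in a container which moves by mean curvature meets the wall at an angle determined by the surface tensions involved. When the angle is $\frac\pi2$ this is the free boundary problem studied by Huisken \cite{Hu89} and Stahl \cite{St}. For general angles it is known as \emph{capillary mean curvature flow}; see, for example, Altschuler--Wu \cite{AW}.

Ancient solutions of these flows have been classified under additional hypotheses. Bourni and Langford proved that the disc contains only one nontrivial convex ancient free boundary curve shortening flow, up to symmetries \cite{BL1}, and extended this to convex hypersurfaces in the ball \cite{BL2}. Bourni, Burns and Catron treated convex curves in convex planar domains \cite{BBC}. In each case convexity is used to show that the solution emerges from a stationary one. Bourni and Franz \cite{BF}, following work of Choi and Mantoulidis \cite{CM} in the closed case, dropped convexity, and instead assumed sufficiently fast backwards convergence to a given minimal hypersurface. They pose the problem of classifying the ancient solutions in a fixed ambient space without any such assumption, and they point to singular backwards limits and unbounded area as the phenomena to be understood \cite[\S1.2]{BF}.

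We solve this problem for embedded surfaces in generic mean convex domains, for every contact angle except $\frac\pi2$.

Throughout, $\Omega\subset\R^3$ is a bounded domain whose boundary is smooth and has positive mean curvature, and $N$ is its outward unit normal. Given $\theta\in(0,\pi)$, a \emph{$\theta$-surface} is a smooth, compact, embedded surface $\Sigma\subset\overline\Omega$, possibly disconnected, with $\Sigma\cap\pd\Omega=\pd\Sigma$, which is the relative boundary of a region $E\subset\Omega$ whose outward unit normal $\nu$ satisfies
\[
\nu\cdot N=\cos\theta\;\;\text{on}\;\;\pd\Sigma\,.
\]
(If $\Omega$ is convex, every connected properly embedded surface bounds a region.) A \emph{$\theta$-flow} is a smooth family of $\theta$-surfaces whose normal velocity is the mean curvature vector $\vH$. This is the gradient flow of the energy $|\Sigma|+\cos\theta\,|W|$, where $W\doteqdot\overline E\cap\pd\Omega$. The index and nullity of a minimal $\theta$-surface refer to this energy. Ancient flows are understood to be nonempty and extended to their maximal time. A property is \emph{generic} if it holds for a residual set of domains in the smooth topology.

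\begin{theorem}\label{thm:classification}
Fix $\theta\neq\frac\pi2$. The following hold in a generic domain $\Omega$.
\begin{enumerate}
\item There are only finitely many minimal $\theta$-surfaces of each topological type, and all of them are nondegenerate.
\item Every ancient $\theta$-flow converges to one of them as $t\to-\infty$. The convergence is smooth, exponentially fast, and of multiplicity one.
\item Up to translation in time, the nonstationary ancient $\theta$-flows which emerge from a minimal $\theta$-surface of index $I$ are parametrized by the sphere $S^{I-1}$. (There are none if $I=0$.)
\end{enumerate}
\end{theorem}

Part (3) is a local statement of the kind proved in \cite{BF,CM,Lu}. The main point is that there are no other ancient solutions. It comes from the next two theorems, which hold in \emph{every} domain $\Omega$ as above. If $\Sigma$ has total genus $g$ and $b$ boundary components, set
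\[
G\doteqdot 1+g+b\,.
\]

\begin{theorem}\label{thm:area}
Fix $\theta\neq\frac\pi2$. There are constants $C$ and $T$, depending only on $\Omega$ and $\theta$, such that every $\theta$-flow $\{\Sigma_t\}_{t\in[0,T]}$ satisfies
\[
|\Sigma_T|\le C\sqrt G\,,
\]
whatever its initial area. In particular, this bound holds at all times on every ancient $\theta$-flow, and for every minimal $\theta$-surface.
\end{theorem}

\begin{theorem}\label{thm:limit}
Fix $\theta\neq\frac\pi2$, and let $\{\Sigma_t\}$ be an ancient $\theta$-flow. Every sequence $t_j\to-\infty$ has a subsequence along which $\Sigma_{t_j}$ converges as a varifold, with multiplicity one, to a nonempty minimal surface. This surface is embedded in $\Omega$, smoothly immersed up to its boundary, and meets $\pd\Omega$ at the angle $\theta$. The convergence is smooth away from the points, if any, at which the boundary of the limit touches itself.
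\end{theorem}

We do not classify the flows which emerge from a degenerate or self-touching surface. Neither kind of surface exists in a generic domain (Proposition \ref{prop:generic}). Theorem \ref{thm:classification} follows from this together with Theorem \ref{thm:area} and Propositions \ref{prop:compactness} and \ref{prop:local}.

The right angle is a true exception. In \S\ref{sec:helicoid} we show that Theorems \ref{thm:area} and \ref{thm:limit} both fail there, already for discs in the ball. In particular, convexity cannot be replaced by embeddedness in the classification of \cite{BL2}.

\begin{theorem}\label{thm:helicoid}
There is an ancient free boundary mean curvature flow of smooth embedded discs in the unit ball of $\R^3$ with $|\Sigma_t|\ge c\,\mathrm e^{-\lambda^2t}$ for all sufficiently negative $t$. Here $c>0$, and $\lambda>0$ solves $\lambda I_0'(\lambda)=I_0(\lambda)$, where $I_0$ is the modified Bessel function.
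\end{theorem}

The reason for the difference is that neighbouring sheets of an embedded surface are oppositely oriented. If $\theta\neq\frac\pi2$, then they leave the wall leaning alternately towards and away from each other, and must bend in order not to collide. We show that a boundary of length $L$ therefore forces the flow to dissipate energy near the wall at a rate of order $L^2$. On the other hand, a suitably weighted area is fed through the wall only at a rate of order $L$.

Opposite orientation of neighbouring sheets is a familiar source of multiplicity one in min-max theory; see \cite{ZZ} and, for capillary surfaces, \cite{LZZ}. For minimal surfaces meeting a convex wall orthogonally, area bounds and compactness are due to Fraser and Li \cite{FL}, by an eigenvalue estimate. We borrow Ilmanen's local Gauss--Bonnet argument and his analysis of limits in the interior \cite{Il}, as well as White's local regularity theorem \cite{Wh05}. The genericity argument is modelled on White's bumpy metrics theorem \cite{Wh91} (see \cite{ACS} for the free boundary case).

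\section{Area bounds}\label{sec:area}

\subsection{Preliminaries}

Exchanging $E$ with its complement replaces $\theta$ by $\pi-\theta$. So we assume in \S\S\ref{sec:area}--\ref{sec:classification} that
\[
\sigma\doteqdot\cos\theta\in(0,1)\,.
\]
We write $D$ for the ambient derivative, $\nabla$ for the gradient on $\Sigma$, $A$ for its second fundamental form, and $L$ for the length of $\pd\Sigma$. Let $d$ be the distance to $\pd\Omega$ and $\pr$ the nearest point projection onto $\pd\Omega$. Fix $s_0\in(0,\frac12)$ so that both are smooth on $\{d\le 2s_0\}$, and extend $N$ smoothly to $\overline\Omega$ with $N=-Dd$ on that collar. Set $\Sigma^s\doteqdot\Sigma\cap\{d\le s\}$. In this section, constants depend only on $\Omega$ and $\theta$.

If $\eta$ and $n$ are the outward conormals of $\Sigma$ and $W$, then
\begin{equation}\label{eq:frame}
\nu=\cos\theta\,N+\sin\theta\,n\;\;\text{and}\;\;\eta=\sin\theta\,N-\cos\theta\,n\;\;\text{on}\;\;\pd\Sigma\,.
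\end{equation}
Define the energy measure $\mu\doteqdot\Hm\res\Sigma+\sigma\,\Hm\res W$. Since $\eta+\sigma n$ is normal to the wall, the boundary terms cancel in the first variation formula and in the evolution of $\mu$. That is,
\begin{equation}\label{eq:first variation}
\int_\Sigma\big(\dv_\Sigma Y+\vH\cdot Y\big)+\sigma\int_W\dv_{\pd\Omega}Y=0
\end{equation}
for every vector field $Y$ tangent to $\pd\Omega$, and, along a $\theta$-flow,
\begin{equation}\label{eq:evolution}
\frac{d}{dt}\int\phi\,d\mu_t=\int\pd_t\phi\,d\mu_t+\int_{\Sigma_t}\big(D\phi\cdot\vH-H^2\phi\big)
\end{equation}
for every $C^1$ function $\phi(x,t)$.

Mean convexity enters through a function $\rho\in C^\infty(\overline\Omega)$ which is negative in $\Omega$, is a positive multiple of $-d+Kd^2$ near $\pd\Omega$, and satisfies
\begin{equation}\label{eq:rho}
\tr_PD^2\rho\ge2\;\;\text{for every two-plane}\;\;P\,.
\end{equation}
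The construction is standard. On $\pd\Omega$, the eigenvalues of $D^2(-d+Kd^2)$ are the two principal curvatures and $2K$. So, for $K$ large, this Hessian has positive trace on every plane in a thin collar. Take a regularized maximum with $\e(|x|^2-R^2)$, where $R>\sup_\Omega|x|$ and $\e$ is small, and multiply by a constant.

\subsection{The length of the boundary}

The following estimate is where embeddedness and the angle condition are used.

\begin{lemma}\label{lem:packing}
Every $\theta$-surface satisfies
\[
L^2\le C\int_{\Sigma^s}\big(|A|^2+1\big)+Cs^{-2}\;\;\text{for all}\;\;s\in(0,s_0]\,.
\]
\end{lemma}
\begin{proof}
Cover $\pd\Omega$ by finitely many coordinate squares $(-1,1)^2$, each contained in a chart $[-2,2]^2$, and use $x_3=d$ as third coordinate. We work with the Euclidean structure of these coordinates. Let $\bar\nu$ be the corresponding unit normal of $\Sigma$, pointing out of $E$. Then $|\nabla\bar\nu|\le C(|A|+1)$, and by \eqref{eq:frame} there is $c\in(0,1)$ such that
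\[
\bar\nu_3\le-c\;\;\text{and}\;\;|(\bar\nu_1,\bar\nu_2)|\ge c\;\;\text{on}\;\;\pd\Sigma\,.
\]
Call a point of $\pd\Sigma$ \emph{good} if $|\bar\nu_1|\ge c/2$ there. After possibly exchanging $x_1$ and $x_2$, the good points of one of the squares have total length at least $L/C$. If $m(a)$ is the number of them on the line $\{x_2=a\}$, then the area formula gives
\begin{equation}\label{eq:crofton}
L\le C\int_{-1}^1m(a)\,da\,.
\end{equation}

Fix $a$ such that the plane $\{x_2=a\}$ is transverse to $\Sigma$ and $\pd\Sigma$; almost every $a$ has this property. The slice $\Sigma\cap\{x_2=a\}$ is then an embedded one-manifold. Each good point $p$ in it is an endpoint of a component $J$ of $\{x_2=a,\,x_3=0\}\setminus W$. Call $J$ \emph{short} if its length $\ell$ is less than $cs/2$. In that case its other endpoint $p'$ also lies on $\pd\Sigma$. Let $\gamma$ and $\gamma'$ be the arcs of the slice issuing from $p$ and $p'$, each followed for length $2\ell/c$ or until it ends. They lie in the chart and in $\Sigma^s$.

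We claim that $\bar\nu$ moves by at least $c/4$ along one of these arcs. Suppose not. After a reflection and a translation in $x_1$, we may assume that $J=(0,\ell)$ and $p=0$. Since $\bar\nu$ points out of $E$, we have $\bar\nu_1(p)\ge c/2$ and $\bar\nu_1(p')<0$. Hence
\begin{equation}\label{eq:lean}
\bar\nu_1>c/4\;\;\text{on}\;\;\gamma\,,\quad\bar\nu_1<c/4\;\;\text{on}\;\;\gamma'\,,\quad\bar\nu_3<-3c/4\;\;\text{on both}\,.
\end{equation}
In the $(x_1,x_3)$-plane, $\gamma$ moves in the direction $(-\bar\nu_3,\bar\nu_1)$, so it contains the graph of an increasing function over $[0,\ell]$. The arc $\gamma'$ starts underneath this graph and moves in the direction $(\bar\nu_3,-\bar\nu_1)$, so $x_1$ decreases along it at a rate of at least $3c/4$. It cannot reach $J$, which contains no point of $\Sigma$. So it meets $\gamma$. This contradicts \eqref{eq:lean} and proves the claim.

By the Cauchy--Schwarz inequality, $\int_{\gamma}|\nabla\bar\nu|^2+\int_{\gamma'}|\nabla\bar\nu|^2\ge1/(C\ell)$. The intervals $J$ are disjoint and have total length at most $4$. So the number $m'$ of short ones is at least $m(a)/2-C/s$, and the sum of $1/\ell$ over them is at least $(m')^2/4$. A component of the slice has at most two endpoints, so each point lies on at most two of our arcs. Therefore
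\[
m(a)^2\le C\int_{\Sigma^s\cap\{x_2=a\}}|\nabla\bar\nu|^2+Cs^{-2}\,.
\]
Integrate in $a$, and apply the coarea formula and \eqref{eq:crofton}.
\end{proof}

We now replace $|A|$ by $H$, following the proof of \cite[Theorem 3]{Il}.

\begin{lemma}\label{lem:length}
Every $\theta$-surface satisfies
\begin{equation}\label{eq:total curvature}
\int_\Sigma|A|^2\le\int_\Sigma H^2+C(G+L)
\end{equation}
and, for all $s\in(0,s_0]$,
\begin{equation}\label{eq:length}
L^2\le C\left(\int_{\Sigma^s}H^2+s^{-2}|\Sigma^s|+G+s^{-2}\right).
\end{equation}
\end{lemma}
\begin{proof}
Let $\vec\kappa$ denote the curvature vector of a space curve. By \eqref{eq:frame}, the geodesic curvature of $\pd\Sigma$ in $\Sigma$ is
\[
k=-\vec\kappa\cdot\eta=-\sin\theta\,\vec\kappa\cdot N+\cos\theta\,\vec\kappa\cdot n\,.
\]
The first term is bounded by the curvature of the wall. Since $|\chi(W)|\le b+C$, the Gauss--Bonnet formula on $W$ bounds the integral of the second by $CG$. So $\int_{\pd\Sigma}k\le C(G+L)$. The Gauss equation and the Gauss--Bonnet formula on $\Sigma$ now give \eqref{eq:total curvature}.

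Let $h\in(0,s)$ be a regular value of $d|_\Sigma$, and let $b_h$ be the number of components of $\Gamma_h\doteqdot\Sigma\cap\{d=h\}$. Then $\chi(\Sigma^h)\ge-2g-b-b_h$, while $2\pi b_h\le\int_{\Gamma_h}|\vec\kappa|$ by Fenchel's theorem. Hence
\[
\int_{\Sigma^h}|A|^2\le\int_{\Sigma^h}H^2+C(G+L)+4\int_{\Gamma_h}|\vec\kappa|\,.
\]
On $\Gamma_h$ we have $|\vec\kappa\cdot\nu|\le|A|$ and $|\vec\kappa\cdot Dd|\le C$, so $|\vec\kappa|\le C(|A|+1)/|\nabla d|$. Multiply by $-\omega'(h)$, where $\omega(h)\doteqdot(1-h/s)^2$, and integrate over $(0,s)$. The coarea formula gives
\[
\int_{\Sigma^s}\omega(d)|A|^2\le\int_{\Sigma^s}H^2+C(G+L)+\frac Cs\int_{\Sigma^s}\sqrt{\omega(d)}\,\big(|A|+1\big)\,.
\]
After absorbing the last occurrence of $|A|$,
\[
\int_{\Sigma^{s/2}}|A|^2\le C\left(\int_{\Sigma^s}H^2+s^{-2}|\Sigma^s|+G+L\right).
\]
Insert this into Lemma \ref{lem:packing} and absorb $CL$ to obtain \eqref{eq:length}.
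\end{proof}

\subsection{Forgetting the initial area}

We use a test function which vanishes identically at the initial time and spreads inwards from the wall. It is Brakke's cutoff function \cite{Br} turned inside out.

\begin{proof}[Proof of Theorem \ref{thm:area}]
Set $T\doteqdot1+\max|\rho|$, $Q\doteqdot\max\{\rho+t,0\}$ and $F(t)\doteqdot\int Q^4d\mu_t$. Then $F(0)=0$ and $F(T)\ge|\Sigma_T|$. On the wall $Q=t$. By the divergence theorem and \eqref{eq:rho},
\[
\int_{\Sigma_t}DQ^4\cdot\vH=-\int_{\Sigma_t}\tr_{T\Sigma_t}D^2Q^4+\int_{\pd\Sigma_t}DQ^4\cdot\eta\le-8\int_{\Sigma_t}Q^3+Ct^3L\,.
\]
So \eqref{eq:evolution} yields
\[
F'\le-\int_{\Sigma_t}\big(H^2Q^4+4Q^3\big)+Ct^3(1+L)\,.
\]
Take $s=ct$, with $c$ so small that $s\le s_0$ and $Q\ge t/2$ on $\Sigma_t^s$ for all $t\in(0,T]$. Using $G\ge1$ and then \eqref{eq:length},
\[
\int_{\Sigma_t}\big(H^2Q^4+4Q^3\big)\ge\frac{t^5}{C\sqrt G}\left(\int_{\Sigma_t^s}H^2+s^{-2}|\Sigma^s_t|\right)\ge\frac{t^5L^2}{C\sqrt G}-C\sqrt G\,.
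\]
Thus
\[
F'\le-\frac{t^5L^2}{C\sqrt G}+Ct^3L+C\sqrt G\le C(1+t)\sqrt G\,,
\]
and the theorem follows by integrating over $[0,T]$.
\end{proof}

Taking $\phi=1$ in \eqref{eq:evolution}, we deduce that every ancient $\theta$-flow satisfies
\begin{equation}\label{eq:dissipation}
\int_{-\infty}^{t_0}\!\int_{\Sigma_t}H^2\,dt\le C\sqrt G
\end{equation}
for every $t_0$ at which it is defined.

\section{Backwards convergence}\label{sec:convergence}

\subsection{Limits of timeslices}

An \emph{almost embedded $\theta$-surface} is defined in the same way as a $\theta$-surface, except that it need only be immersed along its boundary. Its interior is still embedded in $\Omega$ as the relative boundary of a region $E$, and we write $\mu_M$ for the energy measure of such a surface $M$. A \emph{touching point} is a point of $\pd\Omega$ which is the image of more than one point of $\pd M$.

\begin{lemma}\label{lem:touching}
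Exactly two sheets pass through a touching point, and their conormals $n$ are opposite. In suitable coordinates $(y_1,y_2)$ on $\pd\Omega$, orthonormal at that point, the sheet with $n=\pm\pd_{y_1}$ has boundary $y_1=\gamma^\pm(y_2)$, and $\gamma^+\ge\gamma^-$.
\end{lemma}
\begin{proof}
If two sheets had conormals $n_1\neq\pm n_2$, then $(\nu_1\times\nu_2)\cdot N=\sin^2\theta\,(n_1\times n_2)\cdot N\neq0$, so they would cross inside $\Omega$. Hence every sheet is a graph $y_1=u(y_2,d)$ with $\pd_du=\pm\cot\theta$ at the point, according to the sign of $n=\pm\pd_{y_1}$. These graphs are disjoint for $d>0$, and so those with the plus sign lie above those with the minus sign. Since they bound $E$, their orientations alternate. So there is only one of each sign.
\end{proof}

\begin{proposition}\label{prop:static}
Let $\Sigma_j$ be $\theta$-surfaces with bounded area and bounded $G$, and suppose that $\int_{\Sigma_j}H^2\to0$. Then a subsequence converges as varifolds, with multiplicity one, to a (possibly empty) almost embedded minimal $\theta$-surface $M$. Moreover, $W_j$ converges in $L^1$ to the corresponding region $W$ of $M$.
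\end{proposition}
\begin{proof}
By Lemma \ref{lem:length}, the boundary lengths and the integrals $\int|A|^2$ are bounded. Pass to a subsequence so that $E_j\to E$ in $L^1$, $\Sigma_j$ converges to an integral varifold $V$ in $\R^3$ \cite{Al}, and the images of $\Hm\res\Sigma_j$ under $x\mapsto(x,\nu(x))$ converge to a measure $\widetilde V$ on $\overline\Omega\times S^2$.

\emph{Step 1: the interior.} In $\Omega$, the varifold $V$ is a smooth, properly embedded minimal surface $M$, with constant integer multiplicity on each component. This is Ilmanen's argument \cite[\S4]{Il}, which we recall. Area ratios are locally bounded by the monotonicity formula of \cite{Si}. Away from the finitely many points at which $|A|^2$ concentrates, Simon's lemma (\cite{Si}, \cite[Theorem 10 and Corollary 11]{Il}) splits $\Sigma_j$ locally into boundedly many disjoint discs with area ratios close to one. Their limits are stationary, hence smooth by Allard's theorem, and they are disjoint or equal by the maximum principle. The remaining isolated singularities of the embedded limit are removable. By lower semicontinuity \cite{Hut}, $\int_M|A|^2<\infty$.

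\emph{Step 2: a Hardy inequality.} Set $f(x,\nu)\doteqdot\nu\cdot N(x)-\sigma$. This function vanishes on $\pd\Sigma_j$, so the divergence of $f^2\nabla\rho/(\delta-\rho)$ has integral zero on $\Sigma_j$ for each $\delta>0$. Since $\Delta\rho\ge2-C|H|$, Young's inequality gives
\[
\int_{\Sigma_j}f^2\left(\frac{|\nabla\rho|^2}{2(\delta-\rho)^2}+\frac{2}{\delta-\rho}\right)\le2\int_{\Sigma_j}|\nabla f|^2+\frac C\delta\int_{\Sigma_j}|H|\,.
\]
We have $|\nabla f|\le C(|A|+1)$. Letting $j\to\infty$, we obtain
\begin{equation}\label{eq:hardy}
\int f^2\left(\frac{|\nabla\rho|^2}{(\delta-\rho)^2}+\frac{1}{\delta-\rho}\right)d\widetilde V\le C\,,
\end{equation}
with $C$ independent of $\delta$. At $\|V\|$-almost every point of $\pd\Omega$ the tangent plane of $V$ is that of $\pd\Omega$, so $|f|\ge1-\sigma$ there. Taking $\delta\to0$, we conclude that $\|V\|(\pd\Omega)=0$.

We will play \eqref{eq:hardy} against the following fact: for every $a>0$ and every component $S$ of $M\cap\{\rho>-a\}$,
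\begin{equation}\label{eq:divergent}
\int_S\rho^{-2}|\nabla\rho|^2=\infty\,.
\end{equation}
To see this, let $\chi_\e$ be the function of $\rho$ which is one for $\rho\le-2\e$, zero for $\rho\ge-\e$, and affine in between. The divergence theorem for $(\rho+a)\chi_\e\nabla\rho$ gives
\[
2\int_S(\rho+a)\chi_\e\le\frac a\e\int_{S\cap\{\rho>-2\e\}}|\nabla\rho|^2\le4a\e\int_S\rho^{-2}|\nabla\rho|^2\,,
\]
and the left hand side has a positive limit as $\e\to0$.

\emph{Step 3: multiplicity one.} Over a component $S$ of $M$ of multiplicity $m$, the measure $\widetilde V$ gives weights $m_+$ and $m_-$ to the two unit normals, where $m_++m_-=m$. The region $E$ is a union of components of $\Omega\setminus M$. Passing to the limit in the divergence theorem on $E_j$ shows that $|m_+-m_-|=1$ if $E$ lies on exactly one side of $S$, and that $m_+=m_-$ otherwise. So $m_\pm\ge\frac12$, unless $m=1$ and $E$ lies on exactly one side. But
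\[
f(x,\nu)^2+f(x,-\nu)^2\ge2\sigma^2>0\,,
\]
so $m_\pm\ge\frac12$ is incompatible with \eqref{eq:hardy} and \eqref{eq:divergent}. Thus $M$ has multiplicity one and is the relative boundary of $E$. With $\nu$ its outward normal,
\begin{equation}\label{eq:hardy limit}
\int_Mf^2\rho^{-2}|\nabla\rho|^2<\infty\,.
\end{equation}

\emph{Step 4: the contact angle.} Since $M$ has finite total curvature, the Choi--Schoen estimate \cite{CS} implies that $d\,|A|\to0$ uniformly as $d\to0$. So $f$ and $|\nabla\rho|$ vary by $o(1)$ on the intrinsic disc of radius $d(x)/2$ about $x\in M$, and \eqref{eq:hardy limit} implies that $f|\nabla\rho|\to0$ uniformly as $d\to0$. Near the wall, $|\nabla\rho|^2=|D\rho|^2(1-(\nu\cdot N)^2)$. Therefore, for $a$ small, $\nu\cdot N$ stays close to one of the three numbers $\sigma$, $1$, $-1$ on each component of $M\cap\{\rho>-a\}$. The last two are excluded by \eqref{eq:divergent} and \eqref{eq:hardy limit}. So
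\begin{equation}\label{eq:angle}
\nu\cdot N\to\sigma\;\;\text{uniformly as}\;\;d\to0\,.
\end{equation}
In particular $|\nabla\rho|\ge c>0$ near the wall, and $M$ consists of a compact piece and finitely many annuli.

\emph{Step 5: boundary regularity.} Parametrize one of the annuli conformally by $X$, compatibly with the orientation given by $\nu$, and set $v\doteqdot-\rho\circ X$. Then $v$ is positive and superharmonic, tends to zero at the end, and satisfies
\[
|\Delta v|\le C|DX|^2\le C|Dv|^2\,.
\]
A positive superharmonic function cannot tend to zero at a puncture, so we may take the domain to be $\{r_0<|z|<1\}$, with the end at $|z|=1$. Since $v$ is superharmonic and $\mathrm e^{Cv}-1$ is subharmonic, $v$ is comparable to $1-|z|$ near $|z|=1$. Heinz's interior gradient estimate \cite[\S2.2]{DHT}, applied on discs of radius $(1-|z|)/2$, bounds $|Dv|$. So $X$ is Lipschitz and $\Delta v$ is bounded. It follows that $v\in C^{1,\alpha}$ up to $|z|=1$, and that $Dv\neq0$ there.

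Fix $z_0$ with $|z_0|=1$, and let $(p,q)$ be Mercator coordinates on $S^2$ with poles $\pm N(X(z_0))$, where $q$ is longitude. By \eqref{eq:angle}, $\nu$ stays close to a circle of latitude on a small half-disc about $z_0$. The Gauss map is conformal, so $p$ and $q$ lift to conjugate harmonic functions of finite energy on this half-disc. That is, $Dq=\mathsf JDp$ for a quarter turn $\mathsf J$. For $x$ near $X(z_0)$, the equation $\nu\cdot N(x)=\sigma$ takes the form $p=P(x,q)$, where $P$ is smooth and periodic in $q$. So $w\doteqdot p-P(X,q)$ lies in $W^{1,2}$ and vanishes continuously on $|z|=1$, and
\begin{equation}\label{eq:gauss map}
Dp=(1-P_q\mathsf J)^{-1}\big(Dw+P_xDX\big)\,.
\end{equation}
Thus $\Delta p=0$ is a uniformly elliptic equation in divergence form for $w$, with bounded coefficients and data. By Meyers' estimate \cite{Me}, $Dw\in L^r$ near $z_0$ for some $r>2$. Hence $\nu\in C^\alpha$ up to the boundary for some $\alpha>0$. Conformality gives
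\begin{equation}\label{eq:Xz}
X_z=-v_z\,\frac{\xi-i\,\nu\times\xi}{|\xi|^2}\,,\;\;\text{where}\;\;\xi\doteqdot D\rho-(D\rho\cdot\nu)\nu\,,
\end{equation}
so $X$ is a $C^{1,\alpha}$ immersion up to the boundary. Suppose that $X\in C^{k,\alpha}$ and $\nu\in C^{k-1,\alpha}$. Then Schauder theory gives $v\in C^{k+1,\alpha}$ and $w\in C^{k,\alpha}$. So $\nu\in C^{k,\alpha}$ by \eqref{eq:gauss map}, and $X\in C^{k+1,\alpha}$ by \eqref{eq:Xz}. Thus $M$ is smoothly immersed up to its boundary.

Finally, the regions $W_j$ have bounded perimeter, so they subconverge in $L^1$. Since $\|V\|(\pd\Omega)=0$, the divergence theorem on $E_j$ and on $E$ identifies the limit as $W$.
\end{proof}

\subsection{A monotonicity formula}

We need a version of Huisken's formula \cite{Hu90} centred on the wall (compare \cite{Bu,Ed} for the right angle and \cite{KT} for the stationary case). Fix $x_0\in\pd\Omega$ and a time $t_0$, and write $y\doteqdot x-x_0$ and $\tau\doteqdot t_0-t$. Let $\psi$ be a smooth nondecreasing function of $|\pr(x)-x_0|^2+d(x)^2$ which agrees with this quantity near $x_0$ and is constant once it exceeds $s_0^2$. Then $\psi$ extends smoothly to $\overline\Omega$, it is comparable to $|y|^2$, its gradient is tangent to $\pd\Omega$, and $\psi-|y|^2$ vanishes to third order at $x_0$. All of this is uniform in $x_0$. Set
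\[
\Phi\doteqdot\frac{\mathrm e^{-\psi/4\tau}}{4\pi\tau}\,,\quad Z\doteqdot\vH-\frac{D^\perp\Phi}{\Phi}\,,\quad\Theta\doteqdot\int\Phi\,d\mu_t\,.
\]

\begin{lemma}\label{lem:monotonicity}
Along a $\theta$-flow, for every smooth function $\zeta(x,t)$,
\begin{equation}\label{eq:weighted}
\frac d{dt}\int\zeta\Phi\,d\mu_t=\int_{\Sigma_t}\Phi\big(D\zeta\cdot Z-\zeta|Z|^2\big)+\int\Phi\Big(\pd_t\zeta-\frac{D\zeta\cdot D\psi}{4\tau}+e\,\zeta\Big)d\mu_t\,,
\end{equation}
where $|e|\Phi\le C\tau^{-4/5}\Phi+C$ for $\tau\le1$. In particular,
\begin{equation}\label{eq:monotonicity}
\frac{d\Theta}{dt}\le-\int_{\Sigma_t}\Phi|Z|^2+C\tau^{-4/5}\Theta+C\mu_t(\overline\Omega)\,.
\end{equation}
\end{lemma}
\begin{proof}
Add \eqref{eq:first variation} with $Y=\zeta D\Phi$ to \eqref{eq:evolution} with $\phi=\zeta\Phi$, and complete the square. Since $D\Phi$ is tangent to $W$, this gives \eqref{eq:weighted} with
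\[
e=\frac{4-\tr_PD^2\psi}{4\tau}+\frac{|D\psi|^2-4\psi}{16\tau^2}\,,
\]
where $P$ is the tangent plane of $\Sigma_t$ or $W_t$. So $|e|\le C(|y|/\tau+|y|^3/\tau^2)$. This is at most $C\tau^{-4/5}$ if $|y|\le\tau^{2/5}$, while $|e|\Phi\le C$ otherwise.
\end{proof}

Away from the boundary we use White's local regularity theorem \cite{Wh05}, combined with the localized monotonicity formula (see \cite{Ec}), in the following form.

\begin{itemize}
\item[(R)] Consider a sequence of smooth, properly embedded mean curvature flows without boundary in $B_r(x)\times[t-r^2,t]$. Suppose that, at each time before $t$, their area measures are bounded above by measures which converge to a fixed measure having density at most one at $x$. Then their curvatures are uniformly bounded in $B_{r'}(x)\times[t-r'^2,t]$ for some $r'>0$. If the density is less than one, then $r'$ can be chosen so that the flows eventually miss this set.
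\end{itemize}

We also use the standard fact that a curvature bound gives bounds for all derivatives in a smaller backwards parabolic neighbourhood, up to the boundary. Indeed, each sheet is then locally a graph which solves a uniformly parabolic equation with a uniformly oblique boundary condition \cite{Li}.

\subsection{Smooth convergence}

\begin{proposition}\label{prop:compactness}
Let $\{\Sigma^j_t\}_{t\in[-1,1]}$ be $\theta$-flows with bounded area and bounded $G$, and suppose that $\int_{-1}^1\int_{\Sigma^j_t}H^2\,dt\to0$. Then a subsequence of $\Sigma^j_0$ converges as varifolds, with multiplicity one, to a (possibly empty) almost embedded minimal $\theta$-surface $M$. The convergence is smooth away from the touching points of $M$.
\end{proposition}
\begin{proof}
Choose positive times $t'_j\to0$ at which $\int H^2\to0$, and let $M$ be the limit of $\Sigma^j_{t'_j}$ given by Proposition \ref{prop:static}. By \eqref{eq:evolution}, $\mu^j_t\to\mu_M$ weakly, uniformly in $t\in[-1,1]$. The measure $\mu_M$ gives no mass to the touching points and has density less than one at the other points of the wall. So it suffices to bound the curvature near $(x_0,0)$ for each $x_0\in\overline\Omega$ which is not a touching point. For $x_0\in\Omega$ this is (R).

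Let $x_0\in\pd\Omega$. The density of $\mu_M$ at $x_0$ is $\frac{1+\sigma}2$ if $x_0\in\pd M$, and is at most $\sigma$ otherwise. Suppose that $x_j\in\pd\Sigma^j_{t_j}$, where $x_j\to x_0$ and $|t_j|\le\frac12$. Let $\Theta_j(\tau)$ be the Gaussian integral of the $j$-th flow centred at $(x_j,t_j)$. By smoothness, $\Theta_j(\tau)\to\frac{1+\sigma}2$ as $\tau\to0$. On the other hand, $\lim_{\tau\to0}\lim_{j\to\infty}\Theta_j(\tau)$ is the density of $\mu_M$ at $x_0$. The error terms in \eqref{eq:monotonicity} are integrable, so it follows that $x_0\in\pd M$, and that
\begin{equation}\label{eq:pinched}
\Theta_j(\tau_j)\to\frac{1+\sigma}2\;\;\text{and}\;\;\int_{t_j-\tau_j}^{t_j}\int_{\Sigma^j_t}\Phi|Z|^2\,dt\to0\;\;\text{whenever}\;\;\tau_j\to0\,.
\end{equation}
In particular, if $x_0\notin\pd M$, then the flows eventually have no boundary near $x_0$, and (R) applies.

Now let $x_0\in\pd M$. Denote by $r_j(x,t)$ the supremum of the $r\le\frac14$ such that the $j$-th flow satisfies $|A|\le1/r$ in $B_r(x)\times(t-r^2,t]$. We claim that $r_j(x,t)$ has a positive lower bound over all large $j$, all $|t|\le\frac14$, and all $x\in\pd\Sigma^j_t$ close to $x_0$. This will finish the proof. Indeed, $W^j_{t'_j}\to W$ in $L^1$, so $\pd\Sigma^j_{t'_j}$ contains points converging to $x_0$, and the resulting curvature bound covers a neighbourhood of $x_0$ at time zero.

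If the claim fails, there are boundary points $(x_j,t_j)$ as above with $r_j\doteqdot r_j(x_j,t_j)\to0$. By the usual point selection, we may assume that $r_j(x,t)\ge r_j/2$ at every boundary point in $B_{10r_j}(x_j)\times[t_j-100r_j^2,t_j]$. Rescale parabolically by $1/r_j$ about $(x_j,t_j)$. The domains converge to a halfspace, and the flows subconverge smoothly, sheet by sheet, in a backwards neighbourhood of the spacetime origin. A sheet passing close to the origin contributes almost $\frac12$, or more, to the Gaussian integral at a suitable small scale. Since $\frac{1+\sigma}2<1$, the first part of \eqref{eq:pinched} shows that a fixed smaller neighbourhood contains just one sheet. Let $P$ be the tangent halfplane of its limit at the origin at time zero.

By \eqref{eq:pinched}, the rescaled energy measures are locally bounded at each negative time. Apply \eqref{eq:weighted} with $\zeta=\zeta_0(y/\sqrt\tau)$, where $\zeta_0\in C_c^\infty(\R^3)$. Then $\pd_t\zeta-D\zeta\cdot D\psi/4\tau=O(\tau^{-1/2})$. So, by \eqref{eq:pinched} and the Cauchy--Schwarz inequality, the values of $\int\zeta\Phi\,d\mu^j_t$ at $\tau=ar_j^2$ and $\tau=br_j^2$ differ by $o(1)$ for any fixed $a,b>0$. Thus the rescaled energy measures subconverge at all negative times to a family which is invariant under parabolic dilations. Near the origin this family is the energy measure of a single smooth sheet. It is therefore the static energy measure $\mu_P$ of $P$.

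Near any sequence of boundary points in $B_{10}\times[-100,0]$, the rescaled flows subconverge smoothly on a backwards neighbourhood of definite size, and the limit must be a piece of $P$ with multiplicity one. So boundary points accumulate only on $\pd P$. Starting at the origin and moving in steps along $\pd P$ and backwards in time, we obtain smooth convergence near $(\pd P\cap B_5)\times[-25,0]$. At all other points of $B_3\times[-9,0]$, (R) applies. Hence $|A|\to0$ uniformly on $B_2\times[-4,0]$. This contradicts the definition of $r_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
By Theorem \ref{thm:area} and \eqref{eq:dissipation}, Proposition \ref{prop:compactness} applies to the flows $\Sigma^j_t\doteqdot\Sigma_{t_j+t}$. If the limit were empty, then the convergence would be smooth everywhere, and $\Sigma_{t_j}$ would be empty for large $j$.
\end{proof}

\section{Classification}\label{sec:classification}

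\subsection{Generic domains}

Let $M$ be an almost embedded minimal $\theta$-surface in $\Omega$. Choose a smooth map $\Psi:M\times(-\e,\e)\to\overline\Omega$ which restricts to the given immersion at $s=0$, satisfies $\pd_s\Psi\cdot\nu=1$ there, and takes $\pd M\times(-\e,\e)$ into $\pd\Omega$. The domains near $\Omega$ are the images of $\Omega$ under the maps
\[
F_h(x)\doteqdot x+\chi(d(x))\,h(\pr(x))N(x)\,,
\]
where $h\in C^\infty(\pd\Omega)$ is small. Here $\chi$ is a cutoff function equal to one near zero, supported in a collar in which $\nu\cdot N>0$ on $M$. The surfaces near $M$ with boundary on $\pd(F_h\Omega)$ are parametrized by $p\mapsto F_h(\Psi(p,u(p)))$, with $u$ small. Such a surface is minimal with contact angle $\theta$ exactly when
\[
\mathcal F(u,h)\doteqdot\Big(\vH\cdot\nu\,,\;\frac{\sigma-\nu\cdot N}{\sin\theta}\Big)\in C^\alpha(M)\times C^{1,\alpha}(\pd M)
\]
vanishes, where $\nu$ and $N$ now belong to the perturbed surface and domain.

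The normal component of the variation $(u,h)$ is $w=u+\chi\,(h\circ\pr)\,N\cdot\nu$, which equals $u+\sigma h$ on $\pd M$. Up to terms of order zero, $\nu$ varies by $-\nabla w$ and $N$ by $-\nabla^{\pd\Omega}h$. So, by \eqref{eq:frame},
\begin{equation}\label{eq:linearization}
D\mathcal F|_0(u,h)=\big(\mathcal Jw\,,\;\mathcal Bw+\pd_nh+kh\big)\,,\quad\mathcal J\doteqdot\Delta+|A|^2\,,\quad\mathcal B\doteqdot\pd_\eta-q\,,
\end{equation}
for certain smooth functions $q$ and $k$ on $\pd M$. The self-adjoint Robin problem $(\mathcal J,\mathcal B)$ is the Jacobi problem of $M$. Let $\mathcal K$ be its kernel, so that $m\doteqdot\dim\mathcal K$ is the nullity. Its range consists of the pairs $(f_1,f_2)$ with $\int_Mf_1\phi=\int_{\pd M}f_2\phi$ for all $\phi\in\mathcal K$. Let $\Pi$ be the projection onto the range along $\mathcal K\times\{0\}$.

By the implicit function theorem, for small $\xi\in\mathcal K$ and small $h$, the equation $\Pi\mathcal F(u,h)=0$ has a unique small solution $u(\xi,h)\in C^{2,\alpha}(M)$ whose $L^2$-projection onto $\mathcal K$ is $\xi$. So $\mathcal F=0$ reduces to the finite dimensional equation
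\[
\varphi(\xi,h)\doteqdot(1-\Pi)\mathcal F(u(\xi,h),h)=0\,,
\]
and a solution is degenerate exactly when $\pd_\xi\varphi$ is singular.

\begin{proposition}\label{prop:generic}
In a generic domain, every almost embedded minimal $\theta$-surface is embedded and nondegenerate.
\end{proposition}
\begin{proof}
We show that each of the following occurs only for a meagre set of domains:
\begin{enumerate}
\item[(a)] some $M$ has more touching points than its nullity;
\item[(b)] some $M$ has finitely many touching points and is degenerate.
\end{enumerate}
The proposition follows. The pairs $(\Omega,M)$, with finitely many marked points on $\pd M$, form a second countable space in the smooth topology. So it suffices to show that each pair of the given kind has a neighbourhood, among such pairs, whose projection to the space of domains is nowhere dense.

(a) Let $M$ have nullity $m$, and mark the preimages $p_i^\pm$ of $m+1$ distinct touching points $x_0,\dots,x_m$. Use the coordinates of Lemma \ref{lem:touching} near $x_i$, and let $\Gamma_i(y_2;\xi,h)\doteqdot\gamma^+-\gamma^-$ be the gap between the two boundary arcs of $\Psi(\cdot,u(\xi,h))$. Let $g_i(\xi,h)$ be its minimum over a small closed interval about $y_2=0$. By the proof of Lemma \ref{lem:touching}, every nearby marked pair satisfies $g_0=\dots=g_m=0$.

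In the coordinates about $x_l$, set $h_l\doteqdot\beta(y_1/\delta)\beta(y_2/\e)$. Here $\beta$ is a bump function equal to one near zero, $\delta$ is small and fixed, and $\e\to0$. The support of $h_l$ meets $\pd M$ in two arcs of length $O(\e)$. On these, $y_1=O(\e^2)$ and $dy_2(n)=O(\e)$, so $\pd_nh_l$ is bounded. Thus $\pd_nh_l+kh_l\to0$ in $L^2(\pd M)$. Also $\chi\,(h_l\circ\pr)\to0$ in $L^2(M)$.

Let $u'$ be the derivative of $u(0,h)$ at $h=0$ in the direction $h_l$, and $w$ the corresponding normal variation. By \eqref{eq:linearization},
\[
(\mathcal Jw,\mathcal Bw)=-\Pi(0,\pd_nh_l+kh_l)\to0\;\;\text{in}\;\;L^2(M)\times L^2(\pd M)\,.
\]
Since $u'\perp\mathcal K$, the $\mathcal K$-component of $w$ also tends to zero. So $w\to0$ in $H^{3/2}(M)$, and hence uniformly. The derivative of $\Gamma_i$ at the origin in the direction $h_l$ is therefore
\[
\frac{u'(p_i^+)+u'(p_i^-)}{\sin\theta}=\frac{w(p_i^+)+w(p_i^-)-2\sigma h_l(x_i)}{\sin\theta}\to-2\cot\theta\,\delta_{il}\,.
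\]
Fix $\e$ so that these derivatives differ from their limits by less than $\cot\theta/(m+1)$. This persists for small $y_2$, $\xi$ and $h$, and we shrink the intervals accordingly.

Given a small $h$, write $h^s\doteqdot h+\sum_ls_lh_l$ for small $s\in\R^{m+1}$. Then
\[
\max_i|g_i(\xi,h^s)-g_i(\xi,h^{s'})|\ge\cot\theta\,\max_i|s_i-s'_i|\,.
\]
The functions $g_i$ are Lipschitz in $\xi$, so any two common zeros $(\xi,s)$ and $(\xi',s')$ satisfy $|s-s'|\le C|\xi-\xi'|$. The values of $s$ which occur thus form a Lipschitz image of a subset of $\R^m$, which has measure zero in $\R^{m+1}$. Now consider the set of small $h$ for which the $g_i(\cdot,h)$ have a common zero in a fixed small closed ball of $\mathcal K$. It is relatively closed, and we have shown that it has empty interior.

(b) Every smooth function on $\pd M$ supported away from the touching points equals $\pd_nh$ for some $h$ which vanishes on $\pd M$. If $\phi\in\mathcal K$ is orthogonal on $\pd M$ to all such functions, then $\phi=0$ and $\pd_\eta\phi=q\phi=0$ on $\pd M$. Each component of $M$ has boundary, so $\phi\equiv0$ by unique continuation. Hence there are $h_1,\dots,h_m$ for which $\pd_s\varphi(\xi,h^s)$ is invertible when $\xi$, $h$ and $s$ are small. By Sard's theorem, for each small $h$ and almost every small $s$, zero is a regular value of $\varphi(\cdot,h^s)$. As before, the set of small $h$ admitting a degenerate solution with $\xi$ in a fixed small closed ball is relatively closed and has empty interior.
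\end{proof}

\subsection{Existence and uniqueness}

It remains to describe the flows which emerge from a given surface. We use the standard construction of the unstable manifold; compare \cite{BF,CM,Lu}.

\begin{proposition}\label{prop:local}
Let $M$ be a nondegenerate minimal $\theta$-surface of index $I$. Every ancient $\theta$-flow which converges smoothly, with multiplicity one, to $M$ as $t\to-\infty$ does so exponentially. Up to translation in time, the nonstationary ones are parametrized by $S^{I-1}$.
\end{proposition}
\begin{proof}
Let $\lambda_1\le\dots\le\lambda_I<0$ be the negative eigenvalues of $-\mathcal J$ with the boundary condition $\mathcal B=0$, and let $\mathsf P$ be the $L^2$-projection onto the span $\R^I$ of their eigenfunctions. For the surfaces $\Psi(\cdot,u(\cdot,t))$, $t\le0$, consider
\[
\mathcal G(u)\doteqdot\Big(u_t-\frac{\vH\cdot\nu}{\pd_s\Psi\cdot\nu}\,,\;\frac{\sigma-\nu\cdot N}{\sin\theta}\,,\;\mathsf Pu(\cdot,0)\Big).
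\]
In terms of the parabolic H\"older spaces of bounded functions, this is a smooth map from a neighbourhood of zero in $C^{2,\alpha}(M\times(-\infty,0])$ to
\[
C^\alpha(M\times(-\infty,0])\times C^{1,\alpha}(\pd M\times(-\infty,0])\times\R^I\,.
\]
Its derivative at zero, $u\mapsto(u_t-\mathcal Ju,\mathcal Bu,\mathsf Pu(\cdot,0))$, is an isomorphism. Indeed, after subtracting an extension of the boundary data, we solve for $\mathsf Pu$ by integrating backwards from time zero, and for $(1-\mathsf P)u$ by integrating forwards from $-\infty$. Since zero is not an eigenvalue, this produces the unique solution which is bounded in $L^2(M)$. Schauder estimates bound it in $C^{2,\alpha}$.

So, for each small $a\in\R^I$, there is exactly one small ancient solution $u^a$ with $\mathsf Pu^a(\cdot,0)=a$, and $\|u^a\|\le C|a|$. By uniqueness, $u^a(\cdot,t+\cdot)=u^{a(t)}$ for $t\le0$, where $a(t)\doteqdot\mathsf Pu^a(\cdot,t)$. Thus $a(t)$ solves the smooth autonomous equation $a'=\mathsf P\pd_tu^a(\cdot,0)$, which has the form
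\[
a_i'=-\lambda_ia_i+O(|a|^2)\,.
\]
Hence $a(t)$, and with it $u^a$, decays exponentially as $t\to-\infty$. For a fixed small $\delta$, each nonzero orbit near the origin crosses the sphere $\{|a|=\delta\}$ exactly once. Finally, any flow as in the statement agrees with some $u^a$ after a translation in time, and this determines it at later times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
Let $\Omega$ be as in Proposition \ref{prop:generic}. Apply Theorem \ref{thm:area} and Proposition \ref{prop:compactness} to stationary flows. There are no touching points, so the minimal $\theta$-surfaces of a given topological type form a compact set in the smooth topology. They are nondegenerate, hence isolated, and (1) follows.

By Theorem \ref{thm:limit}, an ancient $\theta$-flow subconverges smoothly to a member of this finite set along every sequence of times tending to $-\infty$. By continuity in $t$, it converges to a single member. Now (2) and (3) follow from Proposition \ref{prop:local}.
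\end{proof}

\section{Supplement: an ancient helicoid}\label{sec:helicoid}

We now take $\theta=\frac\pi2$ and let $\Omega$ be the unit ball. The discs of Theorem \ref{thm:helicoid} wind around the vertical axis more and more often as $t\to-\infty$.

\subsection{The equation}

Let $U(r,z)$ be a smooth function on the closed unit disc which is even in $r$. Then
\[
(r,z)\mapsto(r\cos U,\,r\sin U,\,z)
\]
is a proper embedding into the closed ball. Its area element is $1/h$, where
\[
h\doteqdot\big(1+r^2|DU|^2\big)^{-1/2}\,.
\]
In cylindrical coordinates $(r,\varphi,z)$, the half with $r>0$ is the zero set of $\varphi-U$. So a family of such discs moves by free boundary mean curvature flow exactly when $\pd_NU=0$ on the unit circle and $U_t=r^{-2}h^{-1}\dv(r^2h\,DU)$. Expanding, this equation reads
\begin{equation}\label{eq:helicoid}
U_t=\mathcal L_UU\,,\;\;\text{where}\;\;\mathcal L_Uf\doteqdot f_{\mathsf{tt}}+\frac{f_r}r+h^2\Big(f_{\mathsf{nn}}+\frac{f_r}r\Big).
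\end{equation}
Here $f_{\mathsf{nn}}$ and $f_{\mathsf{tt}}$ are the components of $D^2f$ along and across $DU$. If we regard $U$ as a function of $(y,z)$ in the unit ball of $\R^3\times\R$, with $r=|y|$, then the equation has smooth coefficients:
\begin{equation}\label{eq:four}
U_t=\Delta U-\frac{|y|^2D^2U(DU,DU)+|DU|^2\,y\cdot D_yU}{1+|y|^2|DU|^2}\,.
\end{equation}
So the Neumann problem can be solved for a short time. It preserves symmetry in $y$, oddness in $z$, and bounds for $|U|$.

\begin{lemma}\label{lem:estimates}
Solutions exist for all later times. If $|U|\le m$ at time $t_1$, then all derivatives of $U$ are bounded in terms of $m$ for $t\ge t_1+3$.
\end{lemma}
\begin{proof}
Take $t_1=0$, and work on the half of the surface with $r>0$, parametrized normally. The function $r\mathrm e^{i\varphi}$ solves the heat equation. The function $rh$ is the normal component of the rotation field $\pd_\varphi$, so $(\pd_t-\Delta)(rh)=|A|^2rh$, and $\pd_\eta(rh)=rh$ on the sphere. With $\square\doteqdot\pd_t-\Delta-2r^{-1}\nabla r\cdot\nabla$, we deduce that
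\[
\square\varphi=0\,,\quad\square h=\big(|A|^2+|\nabla\varphi|^2\big)h\ge0\,,\quad\pd_\eta\varphi=\pd_\eta h=0\,.
\]
Moreover $|\nabla\varphi|^2=(1-h^2)/r^2\ge1-h^2$, and $h=1$ on the axis. In particular, $\min h$ is nondecreasing. Consider
\[
\underline h\doteqdot\e\big(\mathrm e^{K(\varphi-m+(2m+1)t)}-1\big)\,,\quad K\doteqdot4(m+1)\,,
\]
with $\e=\e(m)$ so small that $\underline h\le\frac14$ for $t\le1$. Then $\underline h\le0$ at $t=0$, $\pd_\eta\underline h=0$, and $\square\underline h<0$ wherever $h\le\frac12$. The maximum principle and the Hopf lemma give $h>\underline h$ for $t\le1$. So $r|DU|\le C(m)$ for $t\ge1$.

Now \eqref{eq:four} is uniformly parabolic, and its lower order term is bounded by $|DU|^2$. The Krylov--Safonov estimate, which holds up to the boundary for the Neumann problem \cite{Li}, gives a uniform H\"older bound for $t\ge2$. Suppose that the maximum of $(t-t_2)|DU|^2$ over a time interval $[t_2,t_2+1]$, $t_2\ge2$, is large. Dilate parabolically by $|DU|$ at a maximum point, leaving the values of $U$ unchanged. This preserves \eqref{eq:four}, as do translations in $z$. After dilation, the point lies within distance $C(m)$ of $\{y=0\}$, $|DU|=1$ there, and $|DU|\le2$ on a unit backwards cylinder. The $C^{1,\alpha}$ estimate for quasilinear equations \cite{Li} then bounds the oscillation of $U$ on this cylinder from below, contradicting the H\"older bound. So $|DU|$ is bounded, and Schauder theory gives the higher estimates. The same argument, using the monotonicity of $\min h$, excludes blow-up in finite time.
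\end{proof}

\subsection{Barriers}

Where $|DU|$ is large, $\mathcal L_UU$ is close to the rotationally symmetric level set operator $\mathcal M[U]\doteqdot U_{\mathsf{tt}}+U_r/r$. We begin with barriers for the latter. Set $I(r)\doteqdot I_0(\lambda r)$. Then $I''+I'/r=\lambda^2I$ and $I''\ge0$. Also $0\le rI'\le I$ on $[0,1]$, with equality on the right at $r=1$. This function plays the role of $\cosh(\lambda x)$ in \cite{BL1}.

\begin{lemma}\label{lem:profiles}
There are smooth functions $\psi_\pm$ on the half-disc $\{z\ge0\}$, even in $r$ and positive for $z>0$, such that
\[
\psi_-\le\frac{2z}{1+r^2+z^2}\le\psi_+\,,\quad\pm\pd_N\psi_\pm\ge0\,,\quad\pm\big(\mathcal M[\psi_\pm]+\lambda^2\psi_\pm\big)\le0\,.
\]
Moreover, for some $c>0$, we have $\pd_z\psi_+\ge c$ everywhere, and at each point either $\pd_z\psi_-\ge c$ or $|\mathcal L_U\psi_-|\le\lambda^2\psi_-$ for every $U$.
\end{lemma}
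\begin{proof}
If the level sets of a function $w$ are graphs $z=f(r)$, then
\[
-\mathcal M[w]=w_z\Big(\frac{f''}{1+f'^2}+\frac{f'}r\Big)\;\;\text{and}\;\;\pd_Nw=w_z(f-rf')\,.
\]

For $w\doteqdot z/I(r)$, this gives $\pd_Nw\ge0$ and $-\mathcal M[w]\ge\lambda^2w/(1+Kw^2)$, where $K=I'(1)^2$. So we take $\psi_+$ to be a large multiple of $w\,\mathrm e^{Kw^2/2}$.

Next define $w$ by $z=wI(r)+Kw^3r^2$, for a new constant $K>0$. Then $-\mathcal M[w]\le\lambda^2w+4Kw^3$, and $\pd_Nw$ has the sign of $w(I-rI')-Kw^3r^2$. On the circle, $I-rI'\le Cz^2$, and $z\le Cw$ when $Kw^2\le1$. So we can choose $K$ large and then $w_1>0$ small so that $\pd_Nw\le0$ for $w\le w_1$. Let $\chi$ be a smooth function with values in $[0,1]$ which equals one near zero, is positive on $[0,w_1)$, and vanishes thereafter. Let $\psi_-\doteqdot\Upsilon(w)$, where
\[
\frac{w\Upsilon'}\Upsilon=\frac{\chi(w)}{1+4K\lambda^{-2}w^2}
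\]
and $\Upsilon'(0)>0$ is small. The three inequalities follow. The final alternative holds because $\psi_-$ is a positive constant for $w\ge w_1$, so that $D^2\psi_-$ and $\pd_r\psi_-/r$ are small for $w$ close to $w_1$.
\end{proof}

The remaining terms of \eqref{eq:helicoid} matter near the axis, and we absorb them with a cusp. Set
\[
\Lambda\doteqdot\mathrm e^{-\lambda^2t}\,,\quad\vartheta\doteqdot C_0+r^2+z^2-\sqrt r\,,\quad U_\pm\doteqdot\Lambda\psi_\pm\pm B\Lambda^{-1/2}\vartheta\,.
\]

\begin{lemma}\label{lem:barriers}
There are $C_0>1$, $B>0$ and $t_0$ such that $\pm(\pd_t-\mathcal L_{U_\pm})U_\pm>0$ for $r>0$, $z\ge0$ and $t\le t_0$.
\end{lemma}
\begin{proof}
Write $\mathcal L\doteqdot\mathcal L_{U_\pm}$. Whatever its coefficients, $\mathcal L\sqrt r\ge\frac14r^{-3/2}$ and $\mathcal L(r^2+z^2)\le8$. So
\begin{equation}\label{eq:cusp}
(\pd_t-\mathcal L)\big(B\Lambda^{-1/2}\vartheta\big)\ge B\Lambda^{-1/2}\Big(\tfrac14r^{-3/2}+\tfrac{\lambda^2}2(C_0-1)-8\Big).
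\end{equation}
Consider a point at which $\pd_z\psi_\pm\ge c$. If $\Lambda$ is large in terms of $B$, then $|DU_\pm|\ge c\Lambda/2$, and hence $h^2\le C(\Lambda r)^{-3/2}$. The directions of $DU_\pm$ and $D\psi_\pm$ differ by at most $CB\Lambda^{-3/2}r^{-1/2}$. Comparing $\mathcal L\psi_\pm$ with $\mathcal M[\psi_\pm]$, we obtain
\[
\pm(\pd_t-\mathcal L)(\Lambda\psi_\pm)\ge-C\Lambda^{-1/2}\big(r^{-3/2}+Br^{-1/2}\big)\,,
\]
with $C$ independent of $B$ and $C_0$. At the remaining points the left hand side is nonnegative, by Lemma \ref{lem:profiles}. Since $Cr^{-1/2}\le\frac18r^{-3/2}+C'$, the claim follows from \eqref{eq:cusp} on taking $B=8C$, then $C_0$ large, and finally $t_0$ sufficiently negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:helicoid}]
For each large integer $j$, let $U^j$ solve the Neumann problem for \eqref{eq:helicoid} with
\[
U^j(\cdot,-j)=\mathrm e^{\lambda^2j}\frac{2z}{1+r^2+z^2}\,.
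\]
This function satisfies the boundary condition, and $U^j$ is odd in $z$.

We claim that $U_-<U^j<U_+$ on $\{r\ge0,\,z\ge0\}$ for $t\in[-j,t_0]$. This holds initially. A first contact cannot occur on $\{z=0\}$, where $U^j=0$ and $\pm U_\pm>0$. It cannot occur on $\{r=0\}$, because of the cusp, nor on the circle, where $\pm\pd_NU_\pm>0$. Lemma \ref{lem:barriers} excludes the interior.

So the functions $U^j$ are bounded on compact time intervals, uniformly in $j$. By Lemma \ref{lem:estimates}, a subsequence converges smoothly to an ancient solution $U$, which satisfies $U\ge U_-$ on $\{r\ge0,\,z\ge0\}$ for $t\le t_0$. The corresponding embedded discs satisfy
\[
|\Sigma_t|\ge\iint_{\{r,z>0\}}r\,|U_z|\,dz\,dr\ge\int_0^1r\,U\big(r,\sqrt{1-r^2},t\big)\,dr\ge c\,\mathrm e^{-\lambda^2t}-C\,.\qedhere
\]
\end{proof}

\end{document}
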